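# Values of the critical polynomial of a graph with large diagonal entries

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and loopless. Multiple edges are allowed unless the graph is called simple. Let $G$ be connected, with $n$ vertices and adjacency matrix $A_G$. For integer *weights* $a_1,\dots,a_n$ put $M=\operatorname{Diag}(a_1,\dots,a_n)-A_G$.

Following Lorenzini [L], let $V_G(r)$ be the set of values $\det M$ taken when

- all $a_i\ge r$;
- $M$ is positive definite, or positive semidefinite of rank $n-1$;
- the torsion subgroup $\Phi$ of $\operatorname{coker}M$ is cyclic.

The larger set $V_{d_G}(r)$ consists of all non-negative values of $\det M$ with all $a_i\ge r$.

A *tadpole* is a cycle with one pendant path. A *pan* is a tadpole whose path has one edge. The *diamond* is $K_4$ minus an edge.

### Previous results

The best general results I know of are those of [L].

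1. $V_G(1)=\mathbb Z_{\ge0}$. If $1\in V_H(2)$ for a proper connected induced subgraph $H$, then $V_G(2)\supseteq\mathbb Z_{>0}$. Under a further degree condition, $V_G(2)=\mathbb Z_{\ge0}$ (Theorem 1.1).
2. For simple $G$ one has $V_G(2)\supseteq\mathbb Z_{>0}$, except possibly for trees, cycles, complete bipartite graphs, $K_n$ with $n\le13$, five pans and the diamond (Theorem 1.2).
3. $V_{d_G}(2)$ has density one under a sufficient condition, which is verified for several families (Theorem 1.3). Lorenzini asks whether it has density one for every $G$.

Trees with $1\in V_G(2)$ were studied earlier in [BD, BJ]. The case $r\ge3$ is only touched on in [L].

### New results

The first theorem answers the density question. It does so for the smaller set $V_G(r)$, for every $r$, and with a rate.

**Theorem A.** *Let $G$ be any connected graph on $n\ge3$ vertices, and let $r\ge1$. There is $c>0$ such that, for large $X$, any $X$ consecutive non-negative integers include at most*
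$$X\exp\left(-c\,\frac{(\log X)^{1-1/n}}{(\log\log X)^{n-1}}\right)$$
*integers outside $V_G(r)$. For $n=2$ the number is $O(X/\log X)$, which is best possible when $r\ge2$.*

Thus $V_G(r)$ always has density one. For $n\ge3$ it also contains all primes outside a set of relative density zero; prime values were the geometric motivation in [L].

The second theorem gives the conclusion of Lorenzini's main theorem for every $r$.

**Theorem B.** *Let $r,\Delta\ge2$.*

*(a) There is a tree $G$ of maximum degree at most $\Delta$ with $V_G(r)=\mathbb Z_{\ge0}$ if and only if $r^2<4(\Delta-1)$.*

*(b) If $r^2<4(\Delta-1)$, there is a tree $T$ of maximum degree at most $\Delta$ such that $V_G(r)=\mathbb Z_{\ge0}$ for every 2-connected graph $G$ containing $T$ as an induced subgraph. In particular, for each fixed $r$, the proportion of labelled simple graphs on $n$ vertices with $V_G(r)=\mathbb Z_{\ge0}$ tends to $1$.*

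*(c) Let $r\ge3$ and $N\ge1$. Attaching a sufficiently long pendant path to any connected graph produces a graph $G$ with $N\notin V_G(r)$. So for $r\ge3$, "2-connected" in (b) cannot be replaced by "connected".*

The third theorem sharpens results 1 and 2 at $r=2$.

**Theorem C.** *Let $G$ be a connected simple graph.*

*(a) Suppose $G$ is neither a tree nor a tadpole, and $1\in V_H(2)$ for some proper connected induced subgraph $H$. Then $V_G(2)=\mathbb Z_{\ge0}$.*

*(b) $V_G(2)=\mathbb Z_{\ge0}$, except possibly when $G$ is a tree, a cycle, a tadpole, $K_{2,q}$, $K_{3,3}$, $K_{3,4}$, $K_n$ with $n\le13$, or the diamond.*

I do not settle whether the complement of $V_G(2)$ is finite for all $n\ge3$, or whether $1\in V_G(2)$ for some star.

**Sources of the methods.** Bordering a unimodular matrix, and obtaining values in arithmetic progressions, are ideas from [L]. Sieving by such progressions appears in Vaughan [V] and Conrey–Shah [CS]. Composite moduli were recently used to improve Vaughan's Erdős–Straus bound in [D, T]. The alternating construction in §4 was suggested by Shulga's algorithm for sums of two continued fractions [S].

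## 2. Adding a vertex

Let the matrix $M$ of a weighted graph be positive definite, and put $g=M^{-1}$. Add a vertex $w$ of weight $t$, joined to each old vertex $x$ by $s_x$ edges. Put
$$h=s^{\mathsf T}gs,\qquad \varepsilon=t-h.$$
The new matrix $M'$ is congruent over $\mathbb Q$ to $M\oplus(\varepsilon)$, and $\det M'=\varepsilon\det M$. If $\varepsilon>0$, its inverse is given by
$$g'_{xy}=g_{xy}+\frac{(gs)_x(gs)_y}{\varepsilon},\qquad g'_{xw}=\frac{(gs)_x}{\varepsilon},\qquad g'_{ww}=\frac1\varepsilon. \tag{1}$$

We use three facts.

- **(F1)** If the graph is connected, all entries of $g$ are positive. This follows from (1) by induction.
- **(F2)** If the determinant of an $n\times n$ integer matrix is coprime to a minor of size $n-1$, then $\Phi$ is cyclic. This follows from the Smith normal form.
- **(F3)** If $\det M=1$, then $h$ is an integer. For every $N\ge0$, the weight $t=h+N$ gives determinant $N$, the required positivity, and cyclic $\Phi$.

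## 3. Proof of Theorem A

Suppose first that $n=2$, with $e$ edges, so the determinant is $a_1a_2-e^2$. Let $N\ge r\sqrt X$. Then $N\in V_G(r)$ if $N+e^2$ has a prime factor $p\nmid e$ with $r\le p\le\sqrt X$. The standard upper bound sieve leaves $O(X/\log X)$ exceptions. When $r\ge2$, every $N$ with $N+e^2$ prime is an exception.

From now on $n\ge3$. We construct many residue classes whose large members lie in $V_G(r)$. We prove that these classes are distinct, and then sieve by them.

### 3.1. Parameters and two estimates

Let $\eta>0$ be a small constant, chosen in §3.6. Put
$$L=\eta(\log X)^{1/n},\qquad \lambda=\log L,\qquad z=L^{2n},$$
$$Y_j=\exp(100^jL),\qquad Y=Y_0,\qquad P=Y_{n-1}.$$
Implied constants depend only on $G$ and $r$. We take $X$ large in terms of $G$, $r$ and $\eta$.

We use the following theorem of Alford, Granville and Pomerance ([AGP], (0.3) and §2, with $B=1/3$).

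> For every large $U$ there is a set of $O(1)$ exceptional integers, all greater than $1$, with the following property. If $U^{3/4}\le t\le U$, $d\le U^{1/12}$, $(c,d)=1$, and no exceptional integer divides $d$, then $\pi(t;d,c)\ge\pi(t)/(2\varphi(d))$.

Take $U=P^{4/3}$. Let $Q$ be the product of the exceptional integers not exceeding $P$, so $Q\le Y^{O(1)}$. Let $\mathcal P$ be the set of primes in $(P,P^{4/3}]$. Partial summation and the Brun–Titchmarsh inequality give
$$\sum_{\substack{p\in\mathcal P\\ p\equiv c\ (d)}}\frac1p\asymp\frac1{\varphi(d)}\qquad\text{if } d\le P^{1/9}\text{ and }(d,cQ)=1. \tag{2}$$

**Lemma 1.** *Let $W$ be large, $q\le W^{1/4}$, $(c,q)=1$ and $1\le R\le W^{O(1)}$. Let $D$ run over the squarefree integers in $[W,W^2]$ with $D\equiv c\pmod q$ and $(D,R)=1$. Then*
$$\frac{\log W}{q\log\log W}\ll\sum_D\frac1D\ll\frac{\log W}{q}.$$

*Proof.* The upper bound is immediate. Let $R'$ be the product of the primes dividing $R$ but not $q$. Let $W\le U\le W^2/2$, and let $\ell$ be $1$ or a prime not dividing $qR'$. By inclusion–exclusion, the number of $D\in(U,2U]$ with $D\equiv c\pmod q$, $(D,R')=1$ and $\ell^2\mid D$ is
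$$\frac{U\varphi(R')}{qR'\ell^2}+O(2^{\omega(R')}).$$
From the count for $\ell=1$, subtract the counts for the primes $\ell\le\sqrt{2U}$. We have $\sum_{\ell\text{ prime}}\ell^{-2}<1/2$, $2^{\omega(R')}=W^{o(1)}$ and $\varphi(R')/R'\gg1/\log\log W$. So $\gg U/(q\log\log W)$ squarefree integers remain. Now sum dyadically. ∎

### 3.2. Chains

Let vertex $n$ be a leaf of a spanning tree, and let vertex $1$ be its neighbour in that tree. Number the other vertices so that every $j\ge2$ has a neighbour smaller than $j$. Write $A_G=(e_{uw})$.

Let $M_j$ be the leading $j\times j$ block of $M$, and put $D_j=\det M_j$, with $D_0=1$. For $u,w>j$ define
$$B_j(u,w)=e_{uw}D_j+s_u^{\mathsf T}\operatorname{adj}(M_j)s_w,\qquad s_u=(e_{1u},\dots,e_{ju})^{\mathsf T}.$$
This is an integer polynomial in $a_1,\dots,a_j$, of degree at most one in each variable. The Schur complement of $M_j$ has entries $a_u\delta_{uw}-B_j(u,w)/D_j$. Eliminating one more variable gives the polynomial identity
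$$D_jB_{j+1}(u,w)=D_{j+1}B_j(u,w)+B_j(j+1,u)B_j(j+1,w). \tag{3}$$

Put $E_j=B_j(j+1,j+1)$ for $j\le n-1$. For $j\le n-2$ put $x_j=B_j(j+1,j+2)$ and $y_j=B_j(j+1,n)$. Whenever the terms are defined,
$$D_{j+1}=a_{j+1}D_j-E_j, \tag{4}$$
$$D_jE_{j+1}\equiv x_j^2,\qquad D_jy_{j+1}\equiv x_jy_j\pmod{D_{j+1}}. \tag{5}$$
If $M_j$ is positive definite, then $E_j\ge0$ and $x_j,y_j>0$, by (F1) and the choice of numbering.

For $0\le j\le n-2$, call an integer tuple $(a_1,\dots,a_j)$ a *$j$-chain* if, for $1\le i\le j$,
$$D_i\in[Y_i,Y_i^2],\qquad D_i\text{ is squarefree},\qquad (D_i,\,Qx_{i-1}y_{i-1})=1.$$
For a $j$-chain, $M_j$ is positive definite. Induction using (4) gives $r\le a_i\le2Y_i^2$ and $E_j,x_j,y_j\le Y_j^3$. By (5),
$$(D_j,\,E_jy_j)=1. \tag{6}$$

Extending a chain amounts to choosing $D_{j+1}$ in the reduced class $-E_j\bmod D_j$. Lemma 1 therefore gives, by induction,
$$(L/\lambda)^j\ll\sum_{j\text{-chains}}\frac1{D_j}\ll L^j. \tag{7}$$

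We repeatedly use the following observation. If $d,d',x,x'$ are positive integers, $d$ and $d'$ are squarefree, and $d'x^2=dx'^2$, then $d=d'$ and $x=x'$.

**Lemma 2.** *A $j$-chain is determined by $D_j$ and the residue of $E_j$ modulo $D_j$.*

*Proof.* This is trivial for $j=0$. For $j\ge1$, take two chains with the same data, and mark the second with primes. By (5),
$$D'_{j-1}x_{j-1}^2\equiv D_{j-1}x_{j-1}'^2\pmod{D_j}.$$
Both sides are positive and at most $Y_{j-1}^8<D_j$, so they are equal. Hence $D_{j-1}=D'_{j-1}$. By (4), $E_{j-1}\equiv-D_j\equiv E'_{j-1}\pmod{D_{j-1}}$. By induction the first $j-1$ weights agree, and then (4) gives $a_j=a'_j$. ∎

### 3.3. Certificates

For an $(n-2)$-chain, abbreviate
$$\gamma=D_{n-3},\quad x=x_{n-3},\quad y=y_{n-3},\qquad D=D_{n-2},\quad E=E_{n-2},\quad C=x_{n-2}=y_{n-2}.$$
Then (5) reads
$$\gamma E\equiv x^2,\qquad \gamma C\equiv xy\pmod D. \tag{8}$$

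Let $\mathcal K$ be the set of squarefree $k\le Y^{10}$ all of whose prime factors lie in $(z,Y]$. A *certificate* consists of an $(n-2)$-chain, an integer $k\in\mathcal K$ and a prime $p\in\mathcal P$ such that
$$(k,\gamma xyDC)=1,\qquad kp\equiv-E\pmod D.$$
Since $p>DC$, both $D$ and $C$ are units modulo $kp$. The certificate *covers* an integer $N$ if
$$DN+C^2\equiv0\pmod{kp}.$$

**Lemma 3.** *If $N\ge rP^2$ is covered, then $N\in V_G(r)$.*

*Proof.* Put $a_{n-1}=(kp+E)/D\ge r$, so that $D_{n-1}=kp$. By (5), $DE_{n-1}\equiv C^2\pmod{kp}$. Hence $a_n=(N+E_{n-1})/(kp)$ is an integer, and $a_n\ge r$ because $kp\le P^2$. Now $D_n=N$ and all leading principal minors are positive. Finally $(N,kp)=1$, so (F2) applies. ∎

### 3.4. The classes are distinct

**Lemma 4.** *Distinct certificates with the same prime $p$ have distinct residues $-C^2/D$ modulo $p$.*

*Proof.* Suppose two certificates give the same residue. Then $D'C^2\equiv DC'^2\pmod p$. Both sides are at most $Y_{n-2}^8<p$, so they are equal. Hence $D=D'$ and $C=C'$.

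By (8), $\gamma kp\equiv-x^2$ and $\gamma'k'p\equiv-x'^2\pmod D$. Therefore
$$\gamma'k'x^2\equiv\gamma kx'^2\pmod D.$$
Both sides are at most $Y_{n-3}^{18}<D$, and $\gamma k$, $\gamma'k'$ are squarefree. So $\gamma k=\gamma'k'$ and $x=x'$.

The second congruence in (8) now gives $\gamma'xy\equiv\gamma xy'\pmod D$. Both sides are at most $Y_{n-3}^8<D$, so $y/\gamma=y'/\gamma'$. These fractions are in lowest terms by (6). Thus $\gamma=\gamma'$, and so $k=k'$.

Finally $E\equiv-kp\equiv E'\pmod D$, and the chains agree by Lemma 2. ∎

Let $Z(N)$ be the number of certificates covering $N$. By Lemma 4, $Z=\sum_{p\in\mathcal P}I_p$, where $I_p\in\{0,1\}$ records whether some certificate with prime $p$ covers $N$.

### 3.5. The conditional mean of $Z$

Choose $N$ uniformly modulo the product of all primes in $(z,Y]$ and in $\mathcal P$. Let $\xi$ be its vector of residues modulo the primes in $(z,Y]$. Given $\xi$, the variable $I_p$ depends only on $N\bmod p$. So the $I_p$ are conditionally independent. Put $\mu(\xi)=\mathbb E(Z\mid\xi)$.

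**Lemma 5.** *There are constants $c_1,c_2>0$, independent of $\eta$, such that with probability at least $1-1/X$,*
$$c_1(L/\lambda)^{n-1}\le\mu(\xi)\le c_2L^{n-1}.$$

*Proof.* Fix an $(n-3)$-chain $b$. This fixes $\gamma$, $x$ and $y$. Regard $D$ and $C$ as polynomials of degree at most one in $t=a_{n-2}$. By (3) and (4),
$$D(t)=\gamma t-E_{n-3},\qquad \gamma C(t)=D(t)B_{n-3}(n-1,n)+xy.$$
Let $\mathcal L_b$ be the set of primes in $(z,Y]$ not dividing $\gamma xy$. For $\ell\in\mathcal L_b$ put
$$\nu_b(\ell)=\#\{t\bmod\ell:\ \ell\nmid D(t)C(t),\ \ \ell\mid D(t)N+C(t)^2\}.$$
Modulo $\ell$, the polynomial $D$ has exactly one root, and $C$ does not vanish there. So $DN+C^2$ is a nonzero polynomial, and $\nu_b(\ell)\le2$. Each $t$ with $\ell\nmid D(t)C(t)$ is counted for exactly one residue of $N$. Hence $1-2/\ell\le\mathbb E\nu_b(\ell)\le1$.

Put $T_b=\sum_{\ell\in\mathcal L_b}\nu_b(\ell)/\ell$. The integer $\gamma xy$ has $O(L)$ prime factors, so Mertens' theorem gives
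$$\mathbb ET_b=\log(L/\lambda)+O(1).$$
The summands are independent and lie in $[0,2/\ell]$, and $\sum_{\ell>z}(2/\ell)^2\le8/z$. By Hoeffding's inequality,
$$\Pr(|T_b-\mathbb ET_b|>1)\le2e^{-z/4}.$$
There are at most $Y^{O(1)}$ chains $b$, and $z=\eta^{2n}(\log X)^2$. So with probability at least $1-1/X$ we have $|T_b-\mathbb ET_b|\le1$ for all $b$. Fix such a $\xi$. Then
$$\Pi_b:=\prod_{\ell\in\mathcal L_b}\Bigl(1+\frac{\nu_b(\ell)}\ell\Bigr)\asymp L/\lambda.$$

Extend $\nu_b$ multiplicatively to squarefree products of primes of $\mathcal L_b$, and by zero to all other integers. Then
$$\sum_k\frac{\nu_b(k)\log k}{k}\le\Pi_b\sum_{\ell\le Y}\frac{2\log\ell}{\ell}\le3L\,\Pi_b.$$
So the terms with $k>Y^{10}$ contribute at most $\frac3{10}\Pi_b$ to the sum $\sum_k\nu_b(k)/k=\Pi_b$. It follows that
$$S_b:=\sum_{k\in\mathcal K}\frac{\nu_b(k)}k\asymp L/\lambda. \tag{9}$$

Now $\mu(\xi)$ is the sum of $1/p$ over the certificates with $k\mid DN+C^2$. For a fixed chain and fixed $k$, the sum over $p$ is $\asymp1/\varphi(D)$, by (2) and (6). Moreover $1/D\le1/\varphi(D)\ll\lambda/D$.

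For fixed $b$ and $k$, the congruence conditions put $D$ in exactly $\nu_b(k)$ reduced classes modulo $\gamma k$. Also $\gamma k\le Y_{n-3}^{12}\le Y_{n-2}^{1/4}$. Lemma 1, with $W=Y_{n-2}$ and $R=Qxy$, gives
$$\frac L\lambda\sum_b\frac{S_b}\gamma\ \ll\ \mu(\xi)\ \ll\ L\lambda\sum_b\frac{S_b}\gamma.$$
Now apply (9), and (7) with $j=n-3$. ∎

### 3.6. The sieve

Let $J$ be the least even integer with $J\ge e^2c_2L^{n-1}$, and put
$$f(Z)=\sum_{i=0}^J(-1)^i\binom Zi.$$
We have $f(0)=1$, and $f(Z)=\binom{Z-1}J$ for $Z\ge1$. Therefore
$$\mathbf 1_{Z=0}\le f(Z)\le\mathbf 1_{Z=0}+\binom ZJ.$$

There are at most $Y^{O(1)}$ certificates. So the number of sets of at most $J$ certificates is at most $\exp(O(L^n))$. Choose $\eta$ so small that this is at most $\sqrt X$.

Then $f(Z(N))$ is a signed sum of at most $\sqrt X$ indicator functions of residue classes. In particular $f(Z)\le\sqrt X$. Also, for any interval $I$ of $X$ consecutive integers,
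$$\#\{N\in I:Z(N)=0\}\le\sum_{N\in I}f(Z(N))\le X\,\mathbb Ef(Z)+\sqrt X.$$

If $\xi$ satisfies the bounds of Lemma 5, conditional independence gives
$$\mathbb E(f(Z)\mid\xi)\le e^{-\mu}+\frac{\mu^J}{J!}\le e^{-\mu}+e^{-J}\le2e^{-\mu}.$$
The remaining $\xi$ contribute at most $X^{-1/2}$ to $\mathbb Ef(Z)$. By Lemma 3, the number of non-negative $N\in I$ outside $V_G(r)$ is at most
$$rP^2+2X\exp\bigl(-c_1(L/\lambda)^{n-1}\bigr)+2\sqrt X.$$
Since $P=X^{o(1)}$, Theorem A follows. ∎

## 4. Proof of Theorem B

In §§4.1–4.3 assume $r^2<4(\Delta-1)$. Call a weighted tree *admissible* if its degrees are at most $\Delta$, its weights are at least $r$, and its matrix is positive definite.

A *greedy step at $u$* attaches to $u$ a new leaf of weight $\lfloor g_{uu}\rfloor+1$. In the notation of §2 we then have $0<\varepsilon\le1$, with $\varepsilon=1$ exactly when $g_{uu}\in\mathbb Z$. The step preserves admissibility if $\deg u<\Delta$ and $g_{uu}\ge r$.

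Call a positive definite weighted graph *saturated with tip $z$* if every entry of $g$, except possibly $g_{zz}$, is at least $r$. Formula (1) gives the following.

- **(F4)** Suppose the new vertex $w$ is adjacent to a vertex $u$ with $g_{ux}\ge r$ for all $x$. Then $h\ge r$. If also $0<\varepsilon\le1$, the new graph is saturated with tip $w$.

### 4.1. A starting tree

**Lemma 6.** *Some admissible tree has a vertex $c$ with $\deg c\le\Delta-2$ and $g_{cc}\ge r$.*

*Proof.* Define the *value* of a positive definite rooted tree to be the diagonal entry of $g$ at its root. Join rooted trees of values $v_i$ to a new root of weight $t$. By §2, the result is positive definite exactly when $t>\sum v_i$, and its value is then
$$[t;v_1,v_2,\dots]:=\frac1{t-\sum v_i}.$$
A single vertex of weight $t$ has value $1/t$.

If $r=2$, then $\Delta\ge3$. Build successively
$$[2;\tfrac12,\tfrac12]=1,\qquad[2;1,\tfrac13]=\tfrac32,\qquad[2;\tfrac32]=2.$$
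If $r=3$, then $\Delta\ge4$. Build successively
$$[3;\tfrac13,\tfrac13,\tfrac13]=\tfrac12,\quad[3;\tfrac12,\tfrac12,\tfrac12]=\tfrac23,\quad[3;\tfrac23,\tfrac23,\tfrac23]=1,\quad[3;1,1,\tfrac23]=3,\quad[4;3,\tfrac23]=3.$$
In both cases take $c$ to be the last root.

Now let $r\ge4$. Give weight $r$ to every vertex of the complete $(\Delta-1)$-ary trees. If all these trees were positive definite, their values would increase with the depth and be bounded. They would then converge to a real root of $(\Delta-1)v^2-rv+1$, and there is no such root.

So we may take a minimal subtree that is not positive definite. Remove a leaf from it, and let $u$ be the neighbour of that leaf. The remaining tree is admissible, with $\deg u<\Delta$ and $g_{uu}\ge r$.

A greedy step at $u$ creates a leaf $c$ with $1/g_{cc}=\varepsilon\in(0,1]$. Attach to $c$ a further $j=\lceil r\varepsilon\rceil-1$ leaves of weight $r$. Now $1/g_{cc}=\varepsilon-j/r\in(0,1/r]$, and the tree is still positive definite. Finally $\deg c\le r\le\Delta-2$, because $\Delta-1>r^2/4\ge r$. ∎

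### 4.2. Saturation

**Lemma 7.** *There is a saturated admissible tree with at least two vertices.*

*Proof.* Start from the tree of Lemma 6. We maintain an ordered pair $(u,v)$ with $g_{uu},g_{uv}\ge r$, beginning with $(c,c)$. Make a greedy step at $u$, creating $w$, and replace the pair by $(v,w)$. By (1),
$$g'_{vx}\ge g_{uv}g_{ux}\ge r\,g_{ux}\quad\text{for every old vertex }x,\qquad g'_{vw}\ge g_{uv}\ge r.$$
Taking $x=v$ shows that the new pair has the required property. The first two steps are made at $c$ and all later steps at leaves, so the trees remain admissible.

If $m>0$ is the least entry of row $u$, then the least entry of the new row $v$ is at least $\min(r,rm)$. After finitely many steps, therefore, every entry of the current row $u$ is at least $r$. One more step gives a saturated tree, by (F4). ∎

### 4.3. Determinant one

**Lemma 8.** *There is a saturated admissible tree $T$ of determinant $1$.*

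*Proof.* Among saturated admissible trees with at least two vertices, call those of least determinant *minimal*.

In a minimal tree, make a greedy step at a leaf $u$ other than the tip. By (F4) the result is saturated and admissible. Its determinant is multiplied by $\varepsilon\le1$. Hence $\varepsilon=1$, so $g_{uu}\in\mathbb Z$, and the new tree is again minimal. Its tip $z$ is a leaf with $g_{zz}=1$.

Let $T$ be a minimal tree produced by such a step. Then $g_{uu}\in\mathbb Z$ for every leaf $u$ of $T$, including the tip.

Let $u,v$ be distinct leaves of $T$, named so that $u$ is not the tip. After a greedy step at $u$, the vertex $v$ is a non-tip leaf of a minimal tree. So
$$g'_{vv}=g_{vv}+g_{uv}^2\in\mathbb Z.$$
Thus the rational number $g_{uv}$ has an integral square, and $g_{uv}\in\mathbb Z$.

Next, suppose a vector $f$ is integral on the leaves and $Mf$ is integral. We claim that $f$ is integral. Root $T$ at a leaf and work towards the root. If $x$ is a child of $y$, then
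$$f_y=a_xf_x-\sum_{x'\text{ child of }x}f_{x'}-(Mf)_x,$$
which proves the claim by induction.

The claim shows that the columns of $g$ indexed by leaves are integral. By symmetry, every column of $g$ is then integral on the leaves, and so is integral. Hence $M^{-1}$ is an integer matrix, and $\det M=1$. ∎

### 4.4. Parts (a) and (b)

Let $r^2<4(\Delta-1)$, and let $T$ be the tree of Lemma 8. Attach a new leaf to a non-tip leaf of $T$. By (F3) and (F4), the resulting tree $G$ has $V_G(r)=\mathbb Z_{\ge0}$.

Conversely, let $r^2\ge4(\Delta-1)$. Take a tree of maximum degree at most $\Delta$ with weights at least $r$, and root it at a leaf. Eliminate children before their parents. By induction, every pivot exceeds $r/2$. This is clear at a childless vertex, and at any other vertex the pivot exceeds $r-2(\Delta-1)/r\ge r/2$. The determinant is the product of the pivots, so it exceeds $1$. This proves (a).

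For (b), let $G$ be 2-connected and contain $T$ as an induced subgraph. Suppose we have weighted a proper connected induced subgraph $S\supseteq T$ with weights at least $r$. Suppose also that $S$ has determinant $1$ and is saturated with tip $z$. Initially $S=T$.

Since $G-z$ is connected, some vertex $w\notin S$ has a neighbour in $S\setminus\{z\}$. By (F4), $h\ge r$. If $w$ is not the last vertex of $G$, give it weight $h+1$; this preserves all our assumptions. If $w$ is the last vertex, (F3) gives $V_G(r)=\mathbb Z_{\ge0}$.

The last assertion of (b) follows because almost every simple graph is 2-connected and contains any given simple graph as an induced subgraph. ∎

### 4.5. Part (c)

Let $\mathcal X$ be the smallest set containing $0$ and closed under the maps $v\mapsto1/(t-v)$ for integers $t\ge3$. Then $\mathcal X\subset[0,1/2)$.

*No rational $\theta$ is a limit of elements of $\mathcal X$ strictly below $\theta$.* Suppose otherwise, and choose such a $\theta\in(0,1/2]$ of least denominator. Write the approximating elements as $1/(t_i-v_i)$ with $v_i\in\mathcal X$. The $t_i$ are bounded, so we may assume they all equal $t$. Then $v_i$ tends to $t-1/\theta$ strictly from below. This number has a smaller denominator than $\theta$, a contradiction.

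Now attach a path with $m$ new vertices at a vertex $c$ of a connected graph $H$. Suppose that, for infinitely many $m$, some positive definite weighting with weights at least $3$ has determinant $N$.

The path has determinant at least $2^m$. Rooted at its first vertex, it has value $v_m\in\mathcal X$. Let $s$ record the edges from $c$ to $H-c$, and put
$$\theta_m=a_c-s^{\mathsf T}M_{H-c}^{-1}s.$$
By §2, $N$ is the product of $\theta_m-v_m$ with the determinants of the path and of $H-c$. Hence
$$0<\theta_m-v_m\le N2^{-m}.$$

Pass to a subsequence on which each weight of $H$ is constant or strictly increasing. Then $s^{\mathsf T}M_{H-c}^{-1}s$ is non-increasing. Its limit is the rational number obtained by deleting the vertices with unbounded weights. Since $\theta_m$ is bounded, $a_c$ is constant.

So $\theta_m$ is non-decreasing, with a rational limit $\theta$. But then $v_m<\theta$ and $v_m\to\theta$, which is impossible. ∎

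## 5. Proof of Theorem C

We use the following results from [L, §§3 and 7].

- $1\in V_H(2)$ when $H$ is a pan, the diamond or $K_{13}$. For a pan, one may give weight $3$ to one cycle-neighbour of the vertex of degree three, and weight $2$ to all other vertices.
- A connected simple graph that has no induced pan or diamond (and is not itself one) is a tree, a cycle, a complete graph or a complete bipartite graph.

**Proof of (a).** Call a proper connected induced subgraph $H$ *good* if $1\in V_H(2)$. Given a good $H$, add the remaining vertices $w_1,\dots,w_k$ in any order that keeps the graph connected. Give each vertex but the last the weight $h+1\ge2$. The determinant remains $1$, so $g$ has positive integer entries throughout.

By (F3), $V_G(2)\supseteq\mathbb Z_{>0}$. Moreover $0\in V_G(2)$ provided $h\ge2$ at the last step. This holds if $\deg w_k\ge2$. It also holds if $k\ge2$ and $w_k$ has a neighbour $u\ne w_{k-1}$, because adding $w_{k-1}$ made $g_{uu}\ge2$, by (1).

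Suppose that $0\notin V_G(2)$. We claim:

> $(*)$ For every good $H$, the graph $G-H$ is a path $w_1\cdots w_k$, only $w_1$ has neighbours in $H$, and $w_k$ is a leaf of $G$.

To see this, contract $H$ to a root and take a breadth-first spanning tree. If it had two leaves other than the root, we could add them last and obtain $h\ge2$. So there is only one vertex at each positive distance from $H$ that occurs. The last of these must be a leaf of $G$. This proves $(*)$, and shows that $G$ has a leaf.

Let $z$ be any leaf of $G$. Take an induced cycle $C$ nearest to $z$, and a shortest path from $z$ to $C$. The last vertex of the path before $C$ has only one neighbour on $C$, since otherwise it would lie on a nearer induced cycle. So the cycle and the path form an induced tadpole, which is not $G$.

Let $H$ be the pan inside this tadpole; it is good. If $z\notin H$, then $(*)$ gives $z=w_k$, and the tadpole is all of $G$, a contradiction. Hence $H=C+z$. In particular, every leaf of $G$ is adjacent to a vertex on a cycle.

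Let $u$ be the neighbour of $z$, and apply the last observation to the leaf $w_k$. Either $k=1$, or $k=2$ and $w_1$ has at least two neighbours on $C$.

*Case $k=1$.* Here $w_1$ is a leaf attached to some $v\in C$. With the weighting of the pan given above, $h=g_{vv}=\det M_{H-v}$. If $H-v$ is a union of paths, this determinant is at least $2$. Otherwise $H-v$ has a centre of weight $2$ and three legs, with weights $(2)$, $(3,2^{[i]})$ and $(2^{[j]})$, where $2^{[i]}$ denotes $i$ twos. Its determinant is
$$2(2i+3)(j+1)\Bigl(2-\frac12-\frac{i+1}{2i+3}-\frac j{j+1}\Bigr)=4i+j+7.$$
So $h\ge2$, a contradiction.

*Case $k=2$.* Choose two neighbours $a,b$ of $w_1$ on $C$, including $u$ if possible.

Suppose $C$ has a vertex $v\notin\{a,b,u\}$. Then $G-v$ is connected and has both a cycle and a leaf. By the construction above it contains an induced pan, so it is good. This contradicts $(*)$, since $v$ is not a leaf.

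Otherwise $C+w_1$ is a diamond, and so is good. The two remaining vertices $z$ and $w_2$ are not adjacent, which again contradicts $(*)$. This proves (a).

**Proof of (b).** Weight the two sides of $K_{p,q}$ by $(\alpha_i)$ and $(\beta_j)$. Put $\sigma=\sum1/\alpha_i$ and $\tau=\sum1/\beta_j$. Eliminating the first side leaves the matrix $\operatorname{Diag}(\beta)-\sigma\mathbf 1\mathbf 1^{\mathsf T}$. So $M$ is positive definite exactly when $\sigma\tau<1$, and
$$\det M=(1-\sigma\tau)\prod\alpha_i\prod\beta_j.$$

Take $\alpha=(2,3,5)$ and $\beta=(2,3,11,23)$. Then $\sigma=31/30$ and $\tau=1469/1518$, so
$$\det M=30\cdot1518-31\cdot1469=1.$$
Thus $1\in V_{K_{3,4}}(2)$.

By the results quoted from [L], every graph outside the list in (b) properly contains an induced pan, diamond, $K_{13}$ or $K_{3,4}$. Part (a) now applies. ∎
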